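\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\TrP}{\operatorname{Tr\,P}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Hull}{\operatorname{Hull}}
\newcommand{\Cond}{\operatorname{Cond}}
\newcommand{\dz}{\mathrm{D}0\text{-}\overline{\mathrm{D}0}}
\numberwithin{equation}{section}

\begin{document}

\title{The Range of Tachyon Condensation\\ on a Curved D-brane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the tachyon condensation which turns a closed curved D$p$-brane of type IIA theory into finitely many D0-branes with matrix coordinates. At fixed world sheet cutoff, we prove the reduction to the Dirac zero modes for every shape and gauge field, with error bounds to all orders in the inverse tachyon scale. We show that a generic gauge field leaves only D0-branes or only anti-D0-branes. We then determine which matrices appear. Fix the embedded world volume, and vary only the number of coincident D$p$-branes and their gauge field. The resulting $N\times N$ coordinates lie in the matrix convex hull of the world volume, and every interior point of this hull is obtained exactly, for every finite $N$. Thus every configuration of D0-branes is the condensate of a sufficiently large brane of any prescribed shape spanning the same directions. The usual fuzzy $S^2$ is shown to be the largest one that any brane inside a given ball can produce.
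\end{abstract}

\tableofcontents

\section{Introduction}

A bound state of D$p$-branes and D0-branes can be described by a gauge field on a manifold or by noncommuting matrices. Unstable D-branes connect the two descriptions. A D$p$-brane can be built from infinitely many $\dz$ pairs with commuting coordinates $\Phi^\mu$ and tachyon $T=uD$, where $D$ is the Dirac operator of the world volume and $u\to\infty$ \cite{Te01,AST}. Terashima \cite{Te05} argued that only the zero modes of $D$ survive this limit, and that they are D0-branes with coordinates
\begin{equation}
\tilde\Phi^\mu_{ab}=\langle\psi_a,\Phi^\mu\psi_b\rangle ,\qquad D\psi_a=0 .
\label{proj}
\end{equation}
He obtained the fuzzy $S^2$ in this way, and observed that the resulting brane does not sit on the original sphere.

In \cite{Te05} the reduction is an assumption, supported by perturbation theory in $\Phi$. Ellwood \cite{El} had derived (\ref{proj}) term by term in $\Phi$, at fixed world sheet cutoff and without error estimates. The method was applied to the Nahm and ADHM constructions in \cite{HT}. Later work addressed the inverse problem. In \cite{BD,Is,IMM,Te18,AIMMM} a shape is read off from given matrices, and gauge fields are related to matrices in \cite{AIK}. It is also known that any matrix is the Toeplitz operator of some function on a quantized K\"ahler manifold \cite{BMS}. These results leave open which matrices can come from a \emph{given} embedded world volume. Moreover, \cite{Te05} regards it as likely, but does not show, that no tachyon is left among the surviving branes.

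In this paper we answer these questions for every closed connected world volume $M$ of dimension $p=2,4,6,8$.
\begin{itemize}
\item[(I)] The boundary state has an asymptotic expansion in $1/u^2$, with explicit recursion and bounded remainders. Its leading term is the state of D0-branes with coordinates (\ref{proj}). No expansion in $\Phi$ is made. See (\ref{main1}).
\item[(II)] For an open dense set of gauge fields on any bundle, all zero modes have the same chirality, so no tachyon is left.
\item[(III)] For each $N$, the coordinates produced by coincident D$p$-branes on $M$ lie in the matrix convex hull of $M$, and they fill its interior. See (\ref{main3}).
\end{itemize}
The main result is (III). It is exact at finite $N$. It says that, apart from boundary points, the set of possible condensates depends on neither the dimension nor the topology of $M$, but only on its convex hull.

As in \cite{Te05}, space-time is flat and the boundary states are off-shell. As in \cite{El}, we take $u\to\infty$ at fixed cutoff. Only (I) involves the cutoff.

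Section 2 fixes the setting. In section 3 we derive (I) and (II), and compute the first correction to the fuzzy $S^2$. In section 4 we derive (III), first for $S^2$ and then in general, and discuss where the condensed brane is located. Section 5 contains our conclusions. The estimates needed for (I) are in appendix A.

\section{Curved D$p$-branes from $\dz$ pairs}

Let $M$ be a closed connected spin manifold of dimension $p\in\{2,4,6,8\}$, with an embedding $f:M\to\mathbb R^9$ and the induced metric.\footnote{Everything below holds for any fixed metric, and for a spin$^c$ structure with a fixed connection.} We discard the directions not spanned by $f(M)$, so that $f(M)$ affinely spans $\mathbb R^d$ and $\mu=1,\dots,d$. A stack of coincident D$p$-branes is a Hermitian bundle $E$ with a unitary connection $A$. The Dirac operator $D=-i\gamma^\alpha\nabla_\alpha$ acts on sections of $(S^+\oplus S^-)\otimes E$. The $\gamma^\alpha$ are Hermitian and $\Gamma$ denotes the chirality.

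We write $K^\pm$ for the zero modes of chirality $\pm$, $Z$ for the projector on $K^+\oplus K^-$, and
\begin{equation}
\bar Z=1-Z,\qquad G=D^{-1}\bar Z .
\end{equation}
Two standard facts will be used. First, a zero mode which vanishes on a nonempty open set vanishes identically (unique continuation \cite{BW}). Second, $G$ is a pseudodifferential operator of order $-1$ inverting $D$ to leading order. Its kernel is therefore smooth for $x\ne y$, and in normal coordinates
\begin{equation}
G(x,y)=c_p\,\frac{\gamma_\delta\,(x-y)^\delta}{|x-y|^p}+o(|x-y|^{1-p}),\qquad c_p\neq0 .
\label{green}
\end{equation}

The $\dz$ configuration is $T=uD$, $\Phi^\mu=f^\mu$. Let $P_\mu(\sigma)$ and $\Pi_\mu(\sigma)$ be the bosonic and fermionic momenta of the closed string on the boundary. Here $\Pi_\mu$ anticommutes with operators that flip the chirality. With $\phi=\Phi^\mu\Pi_\mu$ and $b=\Phi^\mu P_\mu$, the boundary interaction of \cite{KL,TTU} used in \cite{Te05} is
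\begin{equation}
W_u=\TrP\exp\Big(-\int_0^{2\pi}d\sigma\,H\Big),\qquad H=(uD+\phi)^2+ib .
\label{W}
\end{equation}
The boundary state is $W_u$ acting on the state of a D0-brane at the origin. In the NSNS sector $\Pi$ is antiperiodic. In the RR sector it is periodic and $\Tr$ is replaced by the supertrace. We treat both together.

The cutoff keeps finitely many Fourier modes of $P$ and $\Pi$. Then $W_u$ is a function of the modes of $P$, with values in a finite dimensional Grassmann algebra. We fix a norm on this algebra and a norm $|P|$ on the modes. The constant mode of $P_\mu$ is $k_\mu/2\pi$, where $k$ is the space-time momentum. In this representation the D0-brane state is a constant, and an oscillator state is a polynomial times a Gaussian. The coupling to a closed string state of momentum $k$ is thus a Gaussian and Berezin integral of $W_u$ times a polynomial.

\section{Decoupling of the massive D0-branes}

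In this section we show that for each $n\ge1$ there are constants $C,c,u_0$ such that, for $u\ge u_0$ and all $P$,
\begin{equation}
\Big|\,W_u-\sum_{l=0}^{n-1}u^{-2l}\,W^{(2l)}\Big|\le C\,u^{-2n}\,e^{c|P|} .
\label{main1}
\end{equation}
The leading term is the boundary interaction of D0-branes and anti-D0-branes with coordinates $\tilde\Phi=Z\Phi Z$:
\begin{equation}
W^{(0)}=\TrP\exp\int_0^{2\pi}d\sigma\Big(-i\tilde\Phi^\mu P_\mu-\frac12[\tilde\Phi^\mu,\tilde\Phi^\nu]\Pi_\mu\Pi_\nu\Big).
\label{W0}
\end{equation}
The factor $e^{c|P|}$ is integrable against a Gaussian. Hence (\ref{main1}) gives the same expansion for the coupling to every closed string state.

\subsection{Block diagonalization}

We remove the mixing between zero modes and massive modes by a $\sigma$-dependent similarity transformation. This technique is familiar from \cite{SW} and from the large time limit of superconnections \cite[Ch.~9]{BGV}. Here world sheet supersymmetry allows us to apply it to a square root of $\partial_\sigma+H$.

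Regard $P$, $\Pi$ and their derivatives as independent symbols. Define an odd derivation $Q$, commuting with $\partial_\sigma$ and acting only on these symbols, by
\begin{equation}
Q(\Pi_\mu)=iP_\mu,\qquad Q(P_\mu)=-i\dot\Pi_\mu .
\end{equation}
Then $Q^2=\partial_\sigma$ and $Q(\phi)=ib$, so that $(Q+uD+\phi)^2=\partial_\sigma+H$. We look for formal series
\[
g=\sum_{l\ge0}u^{-l}g_l,\qquad \Theta=\sum_{l\ge0}u^{-l}\Theta_l,\qquad g_0=1,
\]
with $g$ even and $\Theta$ odd, such that
\begin{equation}
(Q+uD+\phi)\,g=g\,(Q+uD+\Theta).
\label{inter}
\end{equation}
We require $\Theta_l$ to be block diagonal with respect to $Z$, and $g_l$ to be off-diagonal for $l\geq1$. At order $u^{-l}$, (\ref{inter}) reads
\begin{equation}
[D,g_{l+1}]-\Theta_l=Y_l,\qquad Y_l\equiv-Q(g_l)-\phi g_l+\sum_{j=1}^l g_j\Theta_{l-j}.
\end{equation}
It is solved recursively by
\begin{equation}
g_{l+1}=GY_lZ-ZY_lG,\qquad \Theta_l=-ZY_lZ-\bar ZY_l\bar Z .
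\label{rec}
\end{equation}
In particular $g_1=Z\phi G-G\phi Z$ and $\Theta_0=Z\phi Z+\bar Z\phi\bar Z$. Applying (\ref{inter}) twice gives
\begin{equation}
\dot g+Hg=gH',\qquad H'=(uD+\Theta)^2+Q(\Theta),
\label{conj}
\end{equation}
and $H'$ is block diagonal. Its zero mode block is
\begin{equation}
h=\sum_l u^{-l}h_l=\theta^2+Q(\theta),\qquad \theta=Z\Theta Z=\sum_l u^{-l}\theta_l .
\label{h}
\end{equation}
From (\ref{rec}) we have $\theta_l=Z\phi g_lZ$, and so
\begin{equation}
\theta_0=Z\phi Z,\quad \theta_1=-Z\phi G\phi Z,\quad
\theta_2=Z\phi\,\big(-iG^2b+G\phi G\phi-G^2\phi Z\phi\big)Z .
\label{theta}
\end{equation}

We define $W^{(l)}$ as the coefficient of $u^{-l}$ in $\TrP\exp(-\int h)$, which involves only finite matrices. Since $h_0=\theta_0^2+iZbZ$, we get (\ref{W0}). By induction, the number of factors $D$ and $G$ in each term of $h_l$ has the parity of $l$. For odd $l$, $W^{(l)}$ is therefore the trace of a chirality flipping operator, and it vanishes. In appendix A we prove that this formal series is the asymptotic expansion of $W_u$, with the bound (\ref{main1}).

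\subsection{The first correction and the fuzzy $S^2$}

If all zero modes have one chirality, then $h_l=0$ for odd $l$ and $\theta_1=0$. The first correction to the D0-brane interaction is then $u^{-2}h_2$, with
\begin{equation}
h_2=\theta_0\theta_2+\theta_2\theta_0+Q(\theta_2).
\end{equation}
In all cases $h_1=0$ and $h_2=ZbG^2bZ$ at $\Pi=0$. For $\Pi=0$ and constant $P$, the NSNS sector therefore has
\begin{equation}
W^{(2)}=-\frac{k_\mu k_\nu}{2\pi}\,\tr\big(Z\Phi^\mu G^2\Phi^\nu Z\big)+O(k^3).
\label{W2}
\end{equation}
This is nonzero whenever there is a zero mode. Otherwise $f^1$ would preserve $\ker D$ and have an eigenvector in it. That eigenvector would vanish on the open set where $f^1$ differs from the eigenvalue, contradicting unique continuation. The rate $1/u^2$ is thus optimal.

As an example, take the round $S^2$ of radius $R$ with $N$ units of uniform flux. By \cite{Te05}, $R^2D^2=(j+\frac12)^2-\frac{N^2}{4}$ on states of spin $j$. The zero modes have $j=(N-1)/2$, and
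\begin{equation}
\tilde\Phi^i=\frac{2R}{N+1}J^i,\qquad \sum_i(\tilde\Phi^i)^2=R^2\,\frac{N-1}{N+1}.
\label{fuzzy}
\end{equation}
The operator $\bar Z\Phi^i$ takes the zero modes to the next multiplet, where $D^2=(N+1)/R^2$. Also $\sum_iZ\Phi^i\bar Z\Phi^iZ=2R^2Z/(N+1)$ by (\ref{fuzzy}). Thus (\ref{W2}) gives the mean square radius
\begin{equation}
-\frac{\nabla_k^2W_u}{W_u}\Big|_{k=0}=R^2\,\frac{N-1}{N+1}+\frac{2R^4}{\pi u^2(N+1)^2}+O(u^{-4}).
\end{equation}
The expansion can be differentiated here because (\ref{main1}) also holds for complex $k$.

\subsection{No tachyon is left for a generic gauge field}
\label{generic}

Let us change the gauge field by $ta$, where $a$ is a one-form with values in Hermitian endomorphisms of $E$. Then $D$ becomes $D+t\slashed a$ with $\slashed a=\gamma^\alpha\otimes a_\alpha$. Apply $G$ and $Z$ to the equation $(D+t\slashed a)\psi=0$. For small $t\ne0$, the positive chirality solutions are exactly
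\begin{equation}
\psi=(1+tG\slashed a)^{-1}\varphi,\qquad \varphi\in K^+,\quad B(t)\varphi=0,
\label{LS}
\end{equation}
where
\begin{equation}
B(t)=Z\slashed a\,(1+tG\slashed a)^{-1}=Z\slashed a-tZ\slashed aG\slashed a+\cdots:\ K^+\to K^- .
\end{equation}
The series converge in every Sobolev norm for small $t$, hence uniformly on $M$. Since the index is constant, we obtain the following rule.
\begin{quote}
$(*)$ If $B(0)$ is onto, then for small $t\neq0$ there is no negative chirality zero mode. The positive ones converge uniformly to $\ker B(0)$ as $t\to0$.
\end{quote}

We now prove (II). The function $A\mapsto\dim K^+$ is upper semicontinuous and integer valued, so its local minima are dense in the smooth topology. The condition that $K^+=0$ or $K^-=0$ is open. It is therefore enough to check this condition at a local minimum.

At such a point (\ref{LS}) forces $B(t)=0$ for every $a$ and all small $t$. Let $\varphi\in K^+$ and $\chi\in K^-$. The first two orders in $t$ give, after polarization,
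\begin{equation}
\langle\chi,\slashed a\varphi\rangle=0,\qquad
\langle\chi,(\slashed aG\slashed a'+\slashed a'G\slashed a)\varphi\rangle=0 .
\end{equation}
By complex linearity these hold also for non-Hermitian $a,a'$. The first equation says
\begin{equation}
\chi(x)^\dagger(\gamma^\alpha\otimes e)\,\varphi(x)=0\qquad\text{for all }x\text{ and all }e\in\mathrm{End}\,E_x .
\label{one}
\end{equation}
In the second, concentrate $a$ at $x$, and take $a'$ proportional to the identity and concentrated at $y\ne x$. We get
\[
\chi(x)^\dagger(\gamma^\alpha\otimes e)\,G(x,y)\,\gamma^\beta\varphi(y)
+\chi(y)^\dagger\gamma^\beta\,G(y,x)\,(\gamma^\alpha\otimes e)\varphi(x)=0 .
\]
Multiply by $|x-y|^{p-1}$ and let $y\to x$ along the direction $\delta$ of an orthonormal frame. By (\ref{green}),
\begin{equation}
\chi(x)^\dagger\big((\gamma^\alpha\gamma^\delta\gamma^\beta-\gamma^\beta\gamma^\delta\gamma^\alpha)\otimes e\big)\varphi(x)=0 .
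\label{three}
\end{equation}
For distinct indices the bracket is $2\gamma^\alpha\gamma^\delta\gamma^\beta$.

Odd products of gamma matrices span $\Hom(S^+,S^-)$. On $S^+$, a product of $j$ distinct ones is proportional to the complementary product of $p-j$. For $p\le8$, products of one and of three therefore suffice. So (\ref{one}) and (\ref{three}) imply that at each point $\varphi(x)=0$ or $\chi(x)=0$. If $\varphi\ne0$, then $\chi$ vanishes on an open set and hence everywhere. This proves (II).\footnote{The first order argument is known \cite{An,Ma} and suffices for $p\le4$. We have not found the cases $p=6,8$ in the literature. The singularity of the Green function is used in a related genericity problem in \cite{He}.}

Every integer is the index of some bundle on $M$. Indeed, a half-spin bundle $\Sigma$ on $S^p$ has $\int\mathrm{ch}\,\Sigma=\pm1$. Pull it back by a map $M\to S^p$ of degree $j$. The index theorem gives an index equal to a constant $\pm\,j$, and $j$ is arbitrary. Together with (II), this shows that $M$ carries gauge fields with no zero mode, and gauge fields with exactly one zero mode of either prescribed chirality.

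\section{Which noncommutative D0-branes appear}

Fix $M$, $f$ and $N\geq1$. Let $\Cond_N(M)$ be the set of $d$-tuples of Hermitian $N\times N$ matrices (\ref{proj}) obtained from all $(E,A)$ with $\dim K^+=N$ and $K^-=0$, using any orthonormal basis of $K^+$. By (I), these are the configurations of $N$ D0-branes into which D$p$-branes on $M$ condense. Let $\Hull_N(M)$ be the closure of the set of finite sums
\begin{equation}
X^\mu=\sum_i f^\mu(x_i)\,w_i,\qquad x_i\in M,\quad w_i\ge0,\quad\sum_iw_i=1_N ,
\label{hull}
\end{equation}
where the $w_i$ are $N\times N$ matrices. This is the matrix convex hull of $f(M)$, well known in operator theory \cite{DDSS}. It is a compact convex set which depends only on the ordinary convex hull of $f(M)$. We will show that
\begin{equation}
\operatorname{int}\Hull_N(M)\ \subset\ \Cond_N(M)\ \subset\ \Hull_N(M).
\label{main3}
\end{equation}

The second inclusion is immediate. The matrix $\rho_{ab}(x)=\psi_a(x)^\dagger\psi_b(x)$ is nonnegative and satisfies
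\begin{equation}
\int_M\rho=1_N,\qquad\tilde\Phi^\mu=\int_Mf^\mu\rho .
\label{rho}
\end{equation}
Dividing $M$ into small cells approximates $\tilde\Phi$ by sums (\ref{hull}).

For the first inclusion, we will use that a convex set in finite dimensions contains the interior of its closure. It is thus enough to find a convex subset of $\Cond_N(M)$ which is dense in $\Hull_N(M)$.

\subsection{D2-branes on $S^2$}

On the round $S^2$ of radius $R$, centered at the origin, everything is explicit. The operator $D$ on positive spinors is the $\bar\partial$ operator of the holomorphic bundle $S^+\otimes E$, up to a bundle isomorphism. The unit monopole bundle $L$ has a single zero mode $\psi$, of constant modulus.

Take any smooth positive definite $\rho$ with $\int\rho=1_N$. On $E=L\otimes\mathbb C^N$ choose the unitary connection
\begin{equation}
\nabla=\nabla^L+\alpha-\alpha^\dagger,\qquad \alpha=-(\bar\partial\rho^{1/2})\,\rho^{-1/2}.
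\label{S2A}
\end{equation}
Its $\bar\partial$ operator is $\rho^{1/2}\bar\partial_L\rho^{-1/2}$. Hence $K^-=0$, and $K^+$ is spanned by $\psi\otimes\rho^{1/2}e_a$, where $e_a$ is the standard basis of $\mathbb C^N$. After normalization these modes have density $\rho$.

The matrices $\int f\rho$ obtained in this way form a convex set. It is dense in $\Hull_N(S^2)$, since the delta functions in (\ref{hull}) can be replaced by narrow positive bumps. This proves (\ref{main3}) for $S^2$, using only $N$ D2-branes.\footnote{The analogous question for the inner products on sections of a line bundle is studied in \cite{Sun}.}

For example, let $X^1,X^2,X^3$ be any Hermitian matrices with $\|e\cdot X\|<R/3$ for all unit vectors $e$. Then (\ref{S2A}) with
\begin{equation}
\rho(x)=\frac1{4\pi R^2}\Big(1+\frac{3\,x\cdot X}{R^2}\Big)
\label{lin}
\end{equation}
condenses exactly to $\tilde\Phi=X$, because the average of $x^ix^j$ over the sphere is $R^2\delta^{ij}/3$. The factor 3 is the matrix convexity constant of the three-dimensional ball found in \cite{DDSS}.

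Fewer than $N$ D2-branes do not suffice. Choose the stereographic coordinate so that $f^1+if^2=2Rz/(1+|z|^2)$, reflecting an axis if necessary. If $\operatorname{rank}E<N$, some nonzero holomorphic section $s$ vanishes at $z=\infty$. Then $zs$ is also a zero mode, and
\begin{equation}
\langle zs,(f^1+if^2)s\rangle=\int\frac{2R|z|^2}{1+|z|^2}\,|s|^2>0 .
\end{equation}
So the interior point $\tilde\Phi=0$ requires at least $N$ D2-branes.

\subsection{D$p$-branes of any shape}

A general $M$ has no complex structure, and we must control the zero modes by hand. We first construct gauge fields which condense to one D0-brane near a chosen point. We then show that the projection (\ref{hull}) can be carried out by a gauge field.

A spinor $\psi(x)\in S_x^\pm\otimes E_x$ is a linear map $E_x^*\to S_x^\pm$. We call its image the \emph{spinor span}, and say that $\psi$ is \emph{full} at $x$ if the span is all of $S_x^\pm$. Fullness is an open condition, and it has the following use.
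\begin{quote}
$(**)$ Let $F$ be any bundle and $\eta$ a section of $S^\mp\otimes F$ whose support lies in the set where $\psi$ is full. Then $\slashed a\psi=\eta$ for some smooth one-form $a$ with values in $\Hom(E,F)$.
\end{quote}
To see this, work locally, with a frame $s_i$ of $S^\pm$ and a unit one-form $\xi$. Write $\psi=\sum s_i\otimes v_i$ and $\slashed\xi\eta=\sum s_i\otimes v_i'$. The $v_i$ are linearly independent, so there is a smooth $\ell$ with $\ell v_i=v_i'$. Then $a=\xi\otimes\ell$ works. The equation is linear in $a$, so a partition of unity gives a global solution.

In what follows, a one-form $a$ with values in $\Hom(E,F)$ is turned on as the off-diagonal gauge field $t(a+a^\dagger)$ on $E\oplus F$.

\paragraph{Step 1: a single zero mode which is full somewhere.}
Consider all gauge fields $(E,A)$ with exactly one zero mode $\psi$, of positive chirality. They exist by section \ref{generic}. Choose one of them and a point $y$ so that the spinor span $V\subset S_y^+$ of $\psi(y)$ has the largest possible dimension. Clearly $V\ne0$.

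Take a gauge field on a bundle $F$ with no zero mode, and let $G_F$ be its Green function. Couple $E$ to $F$ by any $a$. By (\ref{LS}) there is still exactly one zero mode for small $t$, namely
\[
\big(\psi+O(t^2),\ -tG_F\slashed a\psi+O(t^3)\big).
\]
Dividing the second component by $t$ does not change the spinor span. The rank of a linear map cannot drop under a small perturbation. Maximality therefore implies that the span of $(G_F\slashed a\psi)(y)$ lies in $V$, for every $a$.

Concentrate $a$ at $x\ne y$ and then let $x\to y$. By (\ref{green}), $\gamma^\delta\gamma^\alpha V\subset V$ for all $\alpha,\delta$. The even Clifford algebra acts irreducibly on $S_y^+$, so $V=S_y^+$.

The same argument works for negative chirality. We obtain gauge fields on two bundles $E_\pm$, each with exactly one normalized zero mode $\zeta_\pm$. It has chirality $\pm$ and is full on a nonempty open set $O_\pm$.

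\paragraph{Step 2: a zero mode of prescribed profile.}
Take $E=(S^+)^*$ with the spin connection. Then $S\otimes E=\Hom(S^+,S)$, and endomorphisms of $E$ act by multiplication from the right. The identity $I$ of $S^+$ is a parallel section, and it is full everywhere. For any smooth real function $\omega$, add the gauge field
\begin{equation}
a_\alpha=\frac{i}{p-1}\,\gamma_{\alpha\beta}\,\partial^\beta\omega,\qquad\gamma_{\alpha\beta}=\tfrac12[\gamma_\alpha,\gamma_\beta].
\end{equation}
It is Hermitian, and for $p=4$ it has the form of the 't Hooft ansatz \cite{JNR}. Using $\gamma^\alpha\gamma_{\alpha\beta}=(p-1)\gamma_\beta$, we find
\begin{equation}
(D+\slashed a)\,e^\omega I=e^\omega\big(-i\gamma^\alpha\partial_\alpha\omega+i\gamma^\beta\partial_\beta\omega\big)I=0 .
\end{equation}
Thus $\psi_0=e^\omega I$ is a zero mode which is full everywhere. Its density can be concentrated as closely as we like at any point of $M$.

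\paragraph{Step 3: removing the other zero modes.}
The gauge field of step 2 may have further zero modes. Let $\varphi_1,\dots,\varphi_m$ be an orthonormal basis of the orthogonal complement of $\psi_0$ in $K^+$, and let $\chi_1,\dots,\chi_{m'}$ be a basis of $K^-$.

Sections supported in a given nonempty open set project onto all of $K^\pm$. Otherwise a zero mode orthogonal to all of them would vanish on that set. By $(**)$ we can therefore choose $a_i$ with values in $\Hom(E_-,E)$ and $a_j'$ with values in $\Hom(E_+,E)$ such that
\begin{equation}
Z\slashed a_i\zeta_-=\varphi_i,\qquad Z\slashed a'_j\zeta_+=\chi_j .
\end{equation}
Turn them all on in $E\oplus E_-^{\oplus m}\oplus E_+^{\oplus m'}$, using a separate summand for each. The map $B(0)$ of this system is
\begin{equation}
\psi_0\mapsto0,\qquad\varphi_i\mapsto\zeta_-^{(i)},\qquad\zeta_+^{(j)}\mapsto\chi_j .
\end{equation}
Here we used $\langle\zeta_-,\slashed a_i^\dagger\varphi\rangle=\langle\varphi_i,\varphi\rangle$ for $\varphi\in K^+$, and that $E_+$ has no negative zero mode. This map is onto, with kernel $\mathbb C\psi_0$. By $(*)$, for small $t\ne0$ there is exactly one zero mode. It is uniformly close to $\psi_0$, and hence full everywhere.

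Let $\mathcal Y\subset\mathbb R^d$ be the set of positions $\langle\psi,f\psi\rangle$ arising from gauge fields whose only normalized zero mode $\psi$, up to phase, is positive and full everywhere. Steps 2 and 3 show that the closure of $\mathcal Y$ contains $f(M)$.

\paragraph{Step 4: making the coordinates noncommutative.}
Take $y_1,\dots,y_s\in\mathcal Y$, realized by bundles $E_i$ with zero modes $\psi_i$. Take $N\times N$ matrices $w_i\ge0$ with $\sum w_i=1_N$. The bundle $E'=\bigoplus_iE_i\otimes\mathbb C^N$ has the zero modes $K=\bigoplus_i\psi_i\otimes\mathbb C^N$. They describe $N$ D0-branes at each $y_i$, with commuting coordinates. The map
\begin{equation}
v:\mathbb C^N\to K,\qquad v\,z=\bigoplus_i\psi_i\otimes w_i^{1/2}z
\end{equation}
is an isometry and satisfies $v^\dagger f^\mu v=\sum_iy_i^\mu w_i$.

Let $F=E_-^{\oplus(s-1)N}$. Its space of zero modes $K'$ has negative chirality and dimension $(s-1)N$. Choose a linear surjection $\beta:K\to K'$ whose kernel is the image of $v$. Each basis vector $\psi_i\otimes e_a$ of $K$ lives in its own summand of $E'$ and is full everywhere. By $(**)$ there is a one-form $a$ with values in $\Hom(E',F)$ such that
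\begin{equation}
\slashed a\,\varphi=\beta\varphi\quad\text{at every point of }M,\text{ for all }\varphi\in K .
\end{equation}
Turn it on in $E'\oplus F$. Then $B(0)=\beta$. By $(*)$, for small $t\ne0$ there are exactly $N$ zero modes, all positive.

On the other hand, $\slashed a$ annihilates the image of $v$ pointwise, and $\slashed a^\dagger$ vanishes on $E'$. The sections $vz$ are therefore exact zero modes for every $t$, and they must be all of them. We conclude that
\begin{equation}
\tilde\Phi^\mu=\sum_iy_i^\mu\,w_i
\label{exact}
\end{equation}
holds exactly, with no correction in $t$.

The set of all tuples (\ref{exact}) is convex, as one sees by joining two lists $(y_i,w_i)$ and rescaling the weights. It is dense in $\Hull_N(M)$ by step 3. This completes the proof of (\ref{main3}).

\subsection{Shape and size of the condensed brane}

We now draw three consequences.

First, every configuration of D0-branes occurs. Choose a $d$-simplex inside the convex hull of $f(M)$, and put the origin at its center. Let $q_i$ be its vertices and $\ell_i$ its barycentric coordinates, which are affine functions. Any tuple $X$ satisfies $X=\sum q_i\,\ell_i(X)$ and $\sum\ell_i(X)=1_N$. If all $\|X^\mu\|$ are less than a constant independent of $N$, the matrices $\ell_i(X)$ are positive definite. Then $X$ is an interior point of $\Hull_N(M)$. An arbitrary $X$ is covered after enlarging $M$ by a dilation.

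Similarly, suppose that another world volume $M'$ lies in the interior of the convex hull of $M$. Then $\Hull_N(M')\subset(1-\epsilon)\Hull_N(M)$ for some $\epsilon>0$, and the right hand side lies in $\operatorname{int}\Hull_N(M)$. So
\begin{equation}
\Cond_N(M')\subset\Cond_N(M).
\end{equation}
For instance, every BPS D0-brane condensate of D8-branes on $M'$ is also a condensate of D2-branes on any surface whose convex hull contains $M'$ in its interior. By (I), the two limiting boundary states are identical.

Second, the fuzzy sphere (\ref{fuzzy}) is extremal. Suppose that D$p$-branes of any shape and gauge field condense to $\tilde\Phi^i=\kappa J^i$ $(i=1,2,3)$, with spin $j=(N-1)/2>0$. Suppose also that $\vec f=(f^1,f^2,f^3)$ satisfies $|\vec f|\le R$. Since $\|\vec f\cdot\vec J\|=j|\vec f|$, (\ref{rho}) gives
\begin{equation}
|\kappa|\,Nj(j+1)=\Big|\int_M\tr\big(\rho\,\vec f\cdot\vec J\big)\Big|\le j\int_M|\vec f|\,\tr\rho\le jRN ,
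\end{equation}
that is,
\begin{equation}
|\kappa|\le\frac{2R}{N+1}.
\label{bound}
\end{equation}
The shrinking found in \cite{Te05} is thus the least possible. By unique continuation $\tr\rho>0$ on a dense set, so equality requires $|\vec f|=R$ on all of $M$. For $N=2$, (\ref{bound}) also shows that the range $R/3$ in (\ref{lin}) cannot be enlarged.

Third, the failure of localization observed in \cite{Te05} holds for every closed string coupling. Let $\Omega$ be the convex hull of the points $\langle\psi,f\psi\rangle$, where $\psi$ runs over normalized zero modes. Let $\mathsf h(q)$ be the largest eigenvalue of $q\cdot\tilde\Phi$, which is the support function of $\Omega$. For complex $k$ and $t\geq0$,
\[
\|e^{-it\,k\cdot\tilde\Phi}\|\le e^{t\,\mathsf h(\operatorname{Im}k)} .
\]
Expand (\ref{W0}) in a Dyson series in the remaining terms. Each closed string coupling is then seen to be entire in $k$ and bounded by a constant times $e^{\mathsf h(\operatorname{Im}k)}$. By the Paley--Wiener--Schwartz theorem, the corresponding source is a distribution supported in $\Omega$.\footnote{For constant $P$ and $\Pi=0$ this is the support property of the Weyl calculus \cite{And}. D0-brane charge densities of fuzzy spheres were studied in \cite{Ha}.}

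For $q\ne0$, a zero mode cannot vanish on the open set where $q\cdot f$ is less than its maximum. Hence $\mathsf h(q)<\max_Mq\cdot f$, and $\Omega$ is a compact subset of the interior of the convex hull of $f(M)$. In particular, if $f(M)$ is a convex hypersurface in $\mathbb R^d$, all sources vanish in a neighborhood of the world volume, whatever the gauge field.

These examples also show that neither inclusion in (\ref{main3}) is an equality in general. The proof of (\ref{bound}) applies to the whole hull, so for $N\ge2$ the configuration (\ref{fuzzy}) is a boundary point which is attained. For $N=1$, no boundary point is attained.

\section{Conclusions}

We have proved that a closed curved D$p$-brane condenses to the D0-branes given by its Dirac zero modes, with a controlled expansion in $1/u^2$, and that generically no tachyon remains. We have also found the range of this process. With the world volume fixed, gauge fields produce every interior point of its matrix convex hull and nothing outside the hull. The ambiguity of the world volume noted in \cite{Te05} therefore extends to its dimension, topology and size. This does not conflict with \cite{BD,Is,Te18,AIMMM}, where a preferred shape is selected by a particular probe.

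Several questions remain. Our constants in (\ref{main1}) depend on the cutoff, and we make no claim about removing it before or together with $u\to\infty$. We have not determined which boundary points of the hull are attained. The least number of D$p$-branes needed to fill the interior is $N$ for the round $S^2$, but we do not know it in general. It would also be interesting to see how the range shrinks when the gauge field is required to solve its equations of motion.

\appendix

\section{The remainder in the large $u$ expansion}

Here we prove (\ref{main1}). All operators act on the tensor product of the Chan--Paton Hilbert space with the Grassmann algebra, which we give an inner product. We write $\|\cdot\|_1$ for the trace norm and $\lambda=(1+|P|)^{1/2}$. The constants $C,c$ may depend on the order and the cutoff, but not on $u$ or $P$. We allow $P$ to be complex.

\paragraph{Truncation.}
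Give $\Pi$, $P$ and $\partial_\sigma$ the weights $1$, $2$ and $2$. Then $Q$ raises the weight by one. By (\ref{rec}), $g_l$ has weight $l$ and $\Theta_l$ has weight $l+1$. For $l\ge1$ each of their terms contains a factor $Z$. These terms are thus finite rank operators with smooth kernels, and they remain bounded when multiplied by $D$ on either side.

The operator $\{D,\phi\}$ is bounded because $[D,f^\mu]$ is. It follows that
\begin{equation}
H'=u^2D^2+u\,\Xi+\sum_{l\ge0}u^{-l}H'_l,\qquad\Xi=\bar Z\{D,\phi\}\bar Z .
\end{equation}
Here $\Xi$ is bounded and independent of $P$, and $H_l'$ is bounded and of weight $l+2$. With finitely many modes, a bounded term of weight $w$ has norm at most $C\lambda^w$.

For $n\ge0$ put
\begin{equation}
g^{[n]}=\sum_{l\le n+1}u^{-l}g_l,\qquad H^{[n]}=u^2D^2+u\,\Xi+\sum_{l<n}u^{-l}H_l' .
\end{equation}
The omitted terms first contribute to (\ref{conj}) at order $u^{-n}$. Therefore
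\begin{equation}
\mathcal R=\dot g^{[n]}+Hg^{[n]}-g^{[n]}H^{[n]}=\sum_{l\ge n}u^{-l}\mathcal R_l
\end{equation}
is a finite sum, with $\mathcal R_l$ bounded and of weight $l+2$. Choose $\epsilon_0$ small. For $\lambda/u\le\epsilon_0$ we have $\|g^{[n]}-1\|\le\frac12$, and
\begin{equation}
\|(g^{[n]})^{-1}\mathcal R\|\le C\lambda^2(\lambda/u)^n,\qquad
\|H^{[n]}-u^2D^2-u\,\Xi\|\le C\lambda^2 .
\label{rest}
\end{equation}
For $n=0$ these bounds hold for \emph{all} $P$ once $u\ge u_0$. This is because $g^{[0]}$ is independent of $P$, and $\mathcal R$ is then of degree one in $P$.

Both $g^{[n]}$ and its inverse preserve the domain of $D^2$. The propagator of $H$ around the boundary is thus
\[
U=g^{[n]}(2\pi)\,U'\,g^{[n]}(0)^{-1},
\]
where $U'$ is the propagator of $H^{[n]}+(g^{[n]})^{-1}\mathcal R$. In the RR sector $g^{[n]}$ is periodic, so $\Str U=\Str U'$. In the NSNS sector $g^{[n]}(2\pi)=\Gamma g^{[n]}(0)\Gamma$, since $g^{[n]}$ is even and $\Pi$ changes sign. Then $\Tr U=\Str(\Gamma U)=\Str(\Gamma U')=\Tr U'$. In both cases $W_u$ can be computed from $U'$.

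\paragraph{Trace norm bounds.}
Let $\Delta>0$ be the smallest nonzero eigenvalue of $|D|$. Take $u_0\ge1$ with $u_0\Delta^2\ge2\sup_\sigma\|\Xi\|$. Let $U_0$ be the propagator of $u^2D^2+u\,\Xi$ over an interval of length $t$. It is the identity on the zero modes. On the massive modes, the Dyson series in $u\,\Xi$ and H\"older's inequality give
\begin{equation}
\|\bar ZU_0\|\le e^{-tu^2\Delta^2/2},\qquad
\|\bar ZU_0\|_1\le\Tr\big(\bar Ze^{-tu^2D^2/2}\big).
\label{mass}
\end{equation}
By Weyl's law, $\|U_0\|\le1$ and $\|U_0\|_1\le C(1+t^{-p/2})$, uniformly in $u\geq u_0$.

Now add a perturbation of norm at most $\nu$, and expand the propagator over $[0,2\pi]$ around $U_0$. In the term with $j$ insertions, one interval has length at least $2\pi/(j+1)$. Using the trace norm on this interval and the operator norm on the others, we bound the term by
\[
C\,(j+1)^{p/2}\,\frac{(2\pi\nu)^j}{j!}.
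\]
The full propagator therefore has trace norm at most $Ce^{c\nu}$. Comparing the series term by term, two such perturbations which differ by at most $\delta$ give propagators which differ by at most $C\delta\,e^{c\nu}$ in trace norm. With $n=0$ we obtain
\begin{equation}
|W_u|\le Ce^{c\lambda^2}\qquad\text{for all }P\text{ and all }u\ge u_0 .
\label{apriori}
\end{equation}

\paragraph{The expansion.}
Let $n\ge1$, and suppose first that $\lambda/u\le\epsilon_0$. By (\ref{rest}), dropping $\mathcal R$ changes $W_u$ by at most $Cu^{-n}e^{c\lambda^2}$. Here and below we absorb powers of $\lambda$ by increasing $c$.

The remaining generator $H^{[n]}$ is block diagonal. By the argument giving (\ref{mass}), its massive block contributes at most $Ce^{c\lambda^2}\Tr(\bar Ze^{-\pi u^2D^2})$, which is exponentially small in $u^2$. Its zero mode block is $\sum_{l<n}u^{-l}h_l$, with $\|h_l\|\le C\lambda^{l+2}$. The Dyson series of this finite matrix gives $|W^{(l)}|\le Ce^{c\lambda^2}$ for all $P$, and it gives
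\begin{equation}
\Big|W_u-\sum_{l<n}u^{-l}W^{(l)}\Big|\le Cu^{-n}e^{c\lambda^2}.
\label{last}
\end{equation}

If instead $\lambda/u>\epsilon_0$, the left hand side of (\ref{last}) is at most $Ce^{c\lambda^2}$ by (\ref{apriori}). Since $1\le(\lambda/\epsilon_0u)^n$ in this region, (\ref{last}) holds here too. Replacing $n$ by $2n$, and recalling that the odd coefficients vanish, we obtain (\ref{main1}).

\end{document}
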